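\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{hypothesis*}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Landau--Siegel zeros without Tur\'an's method]{Landau--Siegel zeros without Tur\'an's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Basak, Thorner, and Zaharescu showed that the Siegel--Tatuzawa theorem holds with $(\log q)^{-\varepsilon}$ in place of $q^{-\varepsilon}$, provided that the non-real zeros of quadratic Dirichlet $L$-functions avoid a fixed disk about $s=1$. We give a short proof from the Euler product, partial summation, and the maximum principle. It requires no Hadamard factorization, no count of zeros, and no lower bound for complex power sums.
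\end{abstract}

\maketitle

\section{Introduction}

The classical zero-free region for a Dirichlet $L$-function $L(s,\chi)$ leaves room for one real zero very close to $s=1$ when $\chi$ is real. Write $\mathcal{S}$ for the set of real primitive Dirichlet characters and $q_\chi$ for the conductor of $\chi$. Siegel \cite{Siegel} showed, with an ineffective constant, that such a zero $\beta$ satisfies $1-\beta\gg_\varepsilon q_\chi^{-\varepsilon}$. Short proofs were later found by Estermann \cite{Estermann} and Goldfeld \cite{Goldfeld}. Tatuzawa \cite{Tatuzawa} made the constant effective for all $\chi\in\mathcal{S}$ but one.

Sarnak and Zaharescu \cite{SZ} found that $q_\chi$ can be replaced by $\log q_\chi$ in these statements if every non-real zero lies on the critical line. Basak, Thorner, and Zaharescu \cite[Theorem 1.1]{BTZ} reached the same conclusion from an assumption that concerns only a neighborhood of $s=1$.

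\begin{hypothesis*}[$H_\delta$]
\textup{No $L(s,\chi)$ with $\chi\in\mathcal{S}$ has a non-real zero $\rho$ with $|\rho-1|<\delta$.}
\end{hypothesis*}

The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Basak--Thorner--Zaharescu]
\label{thm:main}
Let $0<\delta<1/10$ and $\varepsilon>0$, and assume $H_\delta$. There is an effectively computable $q_0=q_0(\delta,\varepsilon)$ such that $L(s,\chi)$ vanishes somewhere in $[1-(\log q_\chi)^{-\varepsilon},1)$ for at most one $\chi\in\mathcal{S}$ with $q_\chi\geq q_0$.
\end{theorem}

\begin{remark}
For $\varepsilon\leq 1$, we obtain $\log\log q_0=(3/\varepsilon)\log(100/(\delta\varepsilon))$. This is smaller than the value $10^4\delta^{-3}\varepsilon^{-2}$ in the arXiv version of \cite{BTZ}.
\end{remark}

The proof in \cite{BTZ} combines the Hadamard factorization, the zero counts of Bennett, Martin, O'Bryant, and Rechnitzer \cite{BMOR}, and a Tur\'an-type lower bound for power sums \cite[Chapter 9, Lemma 2]{Montgomery}. Basak and Pratt \cite{BP} follow the same plan in their recent refinement of Page's theorem. We need none of these three ingredients, nor the functional equation. Instead, we divide out the zeros in a small disk, all of which are real, and estimate one Taylor coefficient of the logarithm of what remains. This device is Landau's local method (\cite{Landau}; see also \cite[\S3.9]{Titchmarsh}). Remark \ref{rem:compare} describes what our argument takes from \cite{BTZ} and where it differs.

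A recent preprint of OpenAI \cite{QRH} asserts that no Dirichlet $L$-function vanishes for $\mathrm{Re}(s)>7/8$. That far deeper statement contains both $H_\delta$ and the conclusion of Theorem \ref{thm:main}, and we make no use of it. The bound $1-\beta\gg1/\log q_\chi$ of \cite{NoSiegel}, whose proof was simplified by Kerr \cite{Kerr}, does not cover the interval in Theorem \ref{thm:main} when $\varepsilon<1$.

Sections \ref{sec:prelim} and \ref{sec:proof} contain the whole proof. In Section \ref{sec:ext}, we deduce the theorem of Basak and Pratt from the same inequality.

\section{Preliminaries}
\label{sec:prelim}

The interval in Theorem \ref{thm:main} shrinks as $\varepsilon$ grows, so we may assume that $\varepsilon\leq1$. Put
\begin{equation}
\label{eqn:parameters}
\eta=\frac{\delta}{10}<\frac{1}{100},\qquad q_0=\exp\Big(\Big(\frac{10}{\eta\varepsilon}\Big)^{3/\varepsilon}\Big).
\end{equation}
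Take distinct $\chi_1,\chi_2\in\mathcal{S}$ with conductors $q_1\geq q_2\geq q_0$. Then $\chi_1\chi_2$ is a nonprincipal real character modulo $q_1q_2$. We study the usual product
\[
D(s)=\zeta(s)L(s,\chi_1)L(s,\chi_2)L(s,\chi_1\chi_2)
\]
near $s=1+\eta$, by setting
\[
s=1+\eta(1-z),\qquad f(z)=(1-z)D(s)=\frac{(s-1)D(s)}{\eta}.
\]
We need three facts about $f$.

\subsection*{Positivity}
For $\mathrm{Re}(s)>1$, the Euler product gives
\[
D(s)=\exp\Big(\sum_{p}\sum_{m\geq1}\frac{(1+\chi_1(p^m))(1+\chi_2(p^m))}{mp^{ms}}\Big).
\]
The numerators are nonnegative, and so are the Taylor coefficients in $z$ of $n^{-s}=n^{-1-\eta}e^{z\eta\log n}$. Hence, for $|z|<1$,
\begin{equation}
\label{eqn:positivity}
f(z)=(1-z)\exp\Big(\sum_{k\geq0}a_kz^k\Big),\qquad a_k\geq0.
\end{equation}

\subsection*{Size}
Let $\chi$ be a nonprincipal character modulo $q$. For $\mathrm{Re}(s)>0$, partial summation gives
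\[
L(s,\chi)=s\int_1^\infty\Big(\sum_{n\leq x}\chi(n)\Big)\frac{dx}{x^{s+1}},\qquad (s-1)\zeta(s)=s-s(s-1)\int_1^\infty\frac{\{x\}}{x^{s+1}}\,dx.
\]
The character sum has modulus at most $q$. So in the disk $|s-1|\leq1/5$, where $|s|/\mathrm{Re}(s)\leq 3/2$, we have $|L(s,\chi)|\leq2q$ and $1/2\leq|(s-1)\zeta(s)|\leq2$. Since $17\eta<1/5$, the function $f$ is holomorphic on a neighborhood of the disk $|z|\leq16$, and
\begin{equation}
\label{eqn:size}
|f(z)|\leq\frac{16(q_1q_2)^2}{\eta}\leq q_1^5\qquad(|z|\leq16).
\end{equation}

\subsection*{Zeros}
If $|z|\leq8$, then $|s-1|\leq9\eta<\delta$. We have just seen that $\zeta(s)\neq0$ there. The function $L(s,\chi_1\chi_2)$ differs from the $L$-function of a character in $\mathcal{S}$ by finitely many Euler factors, which do not vanish for $\mathrm{Re}(s)>0$. Thus, by $H_\delta$, the zeros of $(s-1)D(s)$ with $|s-1|<\delta$ are real, and by the Euler product they are at most $1$. In terms of $z$,
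\begin{equation}
\label{eqn:zeros}
\textup{every zero $w$ of $f$ with $|w|\leq8$ is real and positive.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Below, $w$ runs over the zeros of $f$ in $|z|\leq8$, repeated according to multiplicity.

\begin{lemma}
\label{lem:key}
For every integer $k\geq1$, we have $\sum_w w^{-k}\leq1+10k\,8^{-k}\log q_1$.
\end{lemma}

\begin{proof}
Let $g(z)=f(z)/\prod_w(1-z/w)$. On the circle $|z|=16$, each factor $1-z/w$ has modulus at least $1$. By \eqref{eqn:size} and the maximum principle, $|g(z)|\leq q_1^5$ for $|z|\leq16$.

Since $g$ has no zeros in $|z|\leq8$, we may write $g(z)=\exp(\sum_{k\geq0}b_kz^k)$ on a slightly larger disk, with $b_0=a_0\geq0$. Comparing Taylor coefficients of logarithms in \eqref{eqn:positivity}, we see that $b_k$ is real and that
\[
kb_k=ka_k-1+\sum_w w^{-k}\geq-1+\sum_w w^{-k}.
\]
On the other hand, $1+\cos k\theta$ is nonnegative and has mean $1$, so
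\[
b_0+\frac{8^kb_k}{2}=\frac{1}{2\pi}\int_0^{2\pi}(1+\cos k\theta)\log|g(8e^{i\theta})|\,d\theta\leq5\log q_1.
\]
Therefore $b_k\leq10\cdot8^{-k}\log q_1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, then we can choose $\chi_1$ and $\chi_2$ as above so that each $L(s,\chi_j)$ has a zero $\beta_j$ with $0<1-\beta_j\leq(\log q_j)^{-\varepsilon}$. Then $f$ vanishes at $w_j=1+(1-\beta_j)/\eta$, and it has a multiple zero there if $w_1=w_2$. By \eqref{eqn:parameters}, we have $1-\beta_j\leq(\eta\varepsilon/10)^3$, so $1<w_j\leq1+\varepsilon/3$. By \eqref{eqn:zeros}, we may drop all other zeros from the sum in Lemma \ref{lem:key}, leaving
\begin{equation}
\label{eqn:two_zeros}
w_1^{-k}+w_2^{-k}\leq1+10k\,8^{-k}\log q_1.
\end{equation}

Take $k=\lfloor\log\log q_1\rfloor$, so that $e^k\leq\log q_1<e^{k+1}$. Using $(1+x)^{-k}\geq e^{-kx}\geq1-kx$ for $x\geq0$, together with $8>e^2$ and $10e<1/\eta$, we get
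\[
w_1^{-k}\geq1-\frac{k}{\eta}e^{-\varepsilon k},\qquad w_2^{-k}\geq e^{-\varepsilon k/3},\qquad 10k\,8^{-k}\log q_1\leq\frac{k}{\eta}e^{-\varepsilon k}.
\]
Since $k\leq(3/\varepsilon)e^{\varepsilon k/3}$, the inequality \eqref{eqn:two_zeros} now yields
\[
e^{-\varepsilon k/3}\leq\frac{2k}{\eta}e^{-\varepsilon k}\leq\frac{6}{\eta\varepsilon}e^{-2\varepsilon k/3}.
\]
Hence $(\log q_1)^{\varepsilon/3}<e^{1/3}e^{\varepsilon k/3}\leq6e^{1/3}/(\eta\varepsilon)<10/(\eta\varepsilon)$. This says that $q_1<q_0$, a contradiction.
\end{proof}

\begin{remark}
\label{rem:compare}
From \cite{BTZ}, we take the idea of applying positivity to a derivative of $\log D(s)$ of order about $\log\log q_1$, at a point $1+\eta$ with $\eta\asymp\delta$, and of letting $\beta_1$ cancel the pole. In \cite{BTZ}, this derivative is expanded over all zeros of $D(s)$. The non-real zeros are then ordered and counted, and Tur\'an's method selects an order of differentiation at which they do not cancel the term of $\beta_2$.

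The proof above rests on the observation that no such selection is needed. The non-real zeros lie outside $|z|\leq8$, while $w_2$ is close to $1$. At $k=\lfloor\log\log q_1\rfloor$, the resulting saving of $8^{-k}$ already outweighs the factor $\log q_1$. A crude bound for the total contribution from outside the disk is therefore enough, and the size of $f$ supplies one without reference to the individual zeros.

The two steps in the proof of Lemma \ref{lem:key} are classical: the passage from $f$ to $g$ is Landau's, and the bound for $b_k$ is Carath\'eodory's coefficient inequality. The argument also resembles Estermann's proof of Siegel's theorem \cite{Estermann}, which plays the positivity of the Taylor coefficients of $D$ against a bound $q_1^{O(1)}$. Under $H_\delta$, one can work with $\log D$ instead, and this is why $q_1$ is replaced by $\log q_1$.
\end{remark}

\section{An extension of Theorem \ref{thm:main}}
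\label{sec:ext}

The inequality \eqref{eqn:two_zeros} is uniform in $\delta$, so it also gives a Page-type result in which the disk may shrink with the conductor.

\begin{theorem}
\label{thm:page}
Let $0<\delta<1/10$ and $Q\geq160/\delta$. Suppose that no $L(s,\chi)$ with $\chi\in\mathcal{S}$ and $q_\chi\leq Q^2$ has a non-real zero in $|s-1|<\delta$. Then $L(s,\chi)$ vanishes somewhere in
\[
\Big[1-\frac{\delta}{120\log\log Q},\,1\Big)
\]
for at most one $\chi\in\mathcal{S}$ with $q_\chi\leq Q$.
\end{theorem}

\begin{proof}
Suppose that $\chi_1\neq\chi_2$ are two such characters. Both are nonprincipal, because $\zeta(s)\neq0$ for $|s-1|\leq1/5$. Define $\eta$, $f$, $w_1$, and $w_2$ as before, and let $k=\lfloor3\log\log Q\rfloor$. Then $1<w_j\leq1+1/(4k)$. Since $Q>1600$, we also have $k\geq5$ and $k\geq\log\log Q$.

The statements \eqref{eqn:positivity} and \eqref{eqn:zeros} remain valid, the latter because it involves only conductors up to $q_1q_2\leq Q^2$. Since $Q\geq16/\eta$, the bound \eqref{eqn:size} holds with $Q^5$ in place of $q_1^5$. Thus \eqref{eqn:two_zeros} holds with $Q$ in place of $q_1$, and we reach the contradiction
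\[
\frac32\leq w_1^{-k}+w_2^{-k}\leq1+10ke^{-k}\leq1+50e^{-5}<\frac32.\qedhere
\]
\end{proof}

\begin{remark}
If $\delta=(\log Q)^{-o(1)}$, then the interval in Theorem \ref{thm:page} contains $[1-(\log Q)^{-\varepsilon},1)$ once $Q$ is large. This recovers the main theorem of Basak and Pratt \cite[Theorem 1.2]{BP}. An interval of length $\asymp\delta/\log\log Q$ is also implicit in their power sum argument.
\end{remark}

\end{document}
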